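\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Oc}{\mathcal O}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title[When flow polytopes are order polytopes]{An elementary proof of the criterion for flow polytopes to be order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flow polytopes, order polytopes, $st$-planar graphs, linear extensions}
\subjclass[2020]{Primary 52B20; Secondary 05C10, 06A07.}

\begin{document}

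\begin{abstract}
Flow polytopes and order polytopes are families of lattice polytopes attached to directed acyclic graphs and to posets.
Higashitani--Ohsugi determined when the flow polytope of a graph with one source $s$ and one sink $t$ is equivalent to an order polytope: this happens exactly when the graph becomes $st$-planar after its idle edges are contracted.
Their proof rests on matroid duality and Whitney's planarity criterion.
In this paper, we give a short proof that uses no matroids and no planarity criterion.
A linear extension of the poset singles out a sequence of paths from $s$ to $t$, and we obtain a planar drawing by placing these paths side by side.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a directed acyclic graph (DAG) with a unique source $s$ and a unique sink $t$.
The nonnegative unit flows from $s$ to $t$ form the flow polytope $\Fc(G)$.
Its vertices correspond to the directed paths from $s$ to $t$, which we call \emph{routes}.
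We exclude the case where $G$ is a directed path, in which $\Fc(G)$ is a point.

The order polytope $\Oc(P)$ of a finite poset $P$ consists of the order-preserving maps from $P$ to $[0,1]$.
Stanley \cite{Stanley} expressed its faces, volume and Ehrhart polynomial in terms of $P$, so it is useful to know which flow polytopes are of this kind.
Call $G$ \emph{$st$-planar} if the graph $G\cup\{st\}$, obtained by adding a new edge between $s$ and $t$, is planar.
M\'esz\'aros--Morales--Striker \cite[Theorem~3.11]{MMS} showed that $st$-planarity is sufficient, a result they attribute to Postnikov.

Higashitani--Ohsugi \cite{HO} recently found the exact condition.
An edge is \emph{idle} if no other edge has the same tail, or if no other edge has the same head.
Contracting idle edges one at a time, for as long as there are any, produces a \emph{complete contraction} of $G$.
It is unique up to isomorphism \cite[Proposition~2.2]{HO}, but we will not need this fact.
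The aim of this paper is to give a simpler proof of their theorem.

\begin{thm}[{Higashitani--Ohsugi \cite[Theorem~1.1]{HO}}]\label{thm:main}
For a DAG $G$ with a unique source $s$ and a unique sink $t$, and any complete contraction $\widetilde G$ of $G$, the following are equivalent:
\begin{enumerate}[label={\rm (\roman*)}]
\item $\widetilde G$ is $st$-planar;
\item $\Fc(G)$ is unimodularly equivalent to $\Oc(P)$ for some poset $P$;
\item $\Fc(G)$ is affinely equivalent to $\Oc(P)$ for some poset $P$;
\item $\Fc(G)$ is combinatorially equivalent to $\Oc(P)$ for some poset $P$.
\end{enumerate}
\end{thm}

Condition (iv) is not listed in \cite{HO}, and we add it because it is all that our argument uses.
Its equivalence with (iii) also follows from a general fact about $2$-level polytopes \cite[Section~2.3]{BFFFMP}.

The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are trivial, and (i) $\Rightarrow$ (ii) is the result of \cite{MMS} applied to $\widetilde G$.
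The difficulty is to deduce planarity.
In \cite{HO}, the facet normals of flow polytopes are shown to represent cographic matroids, and those of order polytopes to represent graphic matroids.
After both polytopes are replaced by pyramids, to account for the edge $st$, planarity comes from Whitney's theorem \cite{Whitney} that a graph whose cographic matroid is graphic is planar.

We construct the drawing directly.
A linear extension of $P$ gives a sequence of routes in which the routes through any edge are consecutive (Lemma~\ref{lem:edges}).
Splicing two routes shows that the routes through any vertex are also consecutive (Lemma~\ref{lem:vertices}).
We then draw the routes on parallel lines and merge neighboring copies of each vertex.
The only fact about planar graphs needed for this is that contracting and deleting edges preserve planarity.

\begin{example}\label{ex:N}
Let $P=\{1,2,3,4\}$ with relations $1\prec3$, $2\prec3$ and $2\prec4$.
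The edge labels on the left of Figure~\ref{fig:N} define an affine equivalence from $\Oc(P)$ to a flow polytope.
The vertices
\[(1,1,1,1),\quad(0,1,1,1),\quad(0,0,1,1),\quad(0,0,0,1),\quad(0,0,0,0)\]
of $\Oc(P)$ are sent to the routes $R_0,\dots,R_4$ drawn on the right.
Shrinking each thick horizontal path to a point gives back the graph, with some edges repeated, together with the dashed edge $st$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vtx/.style={circle,draw,fill=white,inner sep=1pt,minimum size=14pt},
  arr/.style={-{Stealth[length=2mm]},semithick},
  lab/.style={font=\footnotesize,inner sep=2pt}]
\node[vtx] (s) at (0,0) {$s$};
\node[vtx] (u) at (-2.2,1.3) {$u$};
\node[vtx] (v) at (2.2,2.6) {$v$};
\node[vtx] (t) at (0,3.9) {$t$};
\draw[arr] (s) to[bend left=20] node[lab,below left] {$y_1$} (u);
\draw[arr] (s) to[bend right=20] node[lab,above right] {$y_3-y_1$} (u);
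\draw[arr] (s) -- node[lab,below right] {$1-y_3$} (v);
\draw[arr] (u) -- node[lab,above,sloped] {$y_3-y_2$} (v);
\draw[arr] (u) -- node[lab,above left] {$y_2$} (t);
\draw[arr] (v) to[bend left=20] node[lab,below left] {$y_4-y_2$} (t);
\draw[arr] (v) to[bend right=20] node[lab,above right] {$1-y_4$} (t);
\begin{scope}[xshift=5.6cm]
\draw[dashed] (-1,0) -- (-1,3.9);
\foreach \i in {0,...,4} {\draw (\i,0) -- (\i,3.9);}
\draw[line width=2pt,gray] (-1,0) -- (4,0);
\draw[line width=2pt,gray] (0,1.3) -- (2,1.3);
\draw[line width=2pt,gray] (2,2.6) -- (4,2.6);
\draw[line width=2pt,gray] (-1,3.9) -- (4,3.9);
\foreach \i in {-1,...,4} {
  \fill (\i,0) circle (2.2pt);
  \fill (\i,3.9) circle (2.2pt);
  \node[lab] at (\i,-0.4) {$R_{\i}$};}
\foreach \i in {0,1,2} {\fill (\i,1.3) circle (2.2pt);}
\foreach \i in {2,3,4} {\fill (\i,2.6) circle (2.2pt);}
\node at (4.5,0) {$s$};
\node at (4.5,1.3) {$u$};
\node at (4.5,2.6) {$v$};
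\node at (4.5,3.9) {$t$};
\end{scope}
\end{tikzpicture}
\caption{The DAG of Example~\ref{ex:N} and the plane graph built from five of its routes.}
\label{fig:N}
\end{figure}

Several ingredients come from earlier work.
The vertices of $\Oc(P)$ that we use span a simplex of Stanley's canonical triangulation \cite{Stanley}.
For a graph already drawn in the plane, these simplices correspond to families of noncrossing routes, as observed by Postnikov \cite[Theorem~1.3]{MMS}; our proof runs this correspondence backwards.
Drawings with horizontal vertices and vertical edges are the visibility representations of Rosenstiehl--Tarjan \cite{RT} and Tamassia--Tollis \cite{TT}.
A consecutivity condition on paths also appears in the work of Matuschke--Peis \cite[Theorem~4.3]{MP}, who use it to characterize $st$-planar graphs among planar graphs.
None of these results is assumed below.
The paper \cite{HO} also contains a separate, purely graph-theoretic theorem on forbidden butterfly minors, which we do not treat.

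\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and proves two standard facts about idle edges.
Section~\ref{sec:proof} contains the proof of (iv) $\Rightarrow$ (i).
To keep the paper self-contained, Appendix~\ref{sec:app} proves the known implication (i) $\Rightarrow$ (ii).

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the two families of polytopes and the role of idle edges.

\subsection{Flow polytopes}
From now on, $G=(V,E)$ is a finite DAG as in the introduction, with parallel edges allowed.
By acyclicity, every directed walk is a path, and it can be prolonged until it starts at $s$ and ends at $t$.
In particular, every edge lies on a route.
Write $\In(v)$ and $\Out(v)$ for the sets of edges entering and leaving $v$.
Then $\Fc(G)$ is the set of $x\in\RR_{\ge0}^E$ satisfying the \emph{flow equations}
\[
\sum_{e\in\Out(v)}x_e-\sum_{e\in\In(v)}x_e=
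\begin{cases}1&\text{if }v=s,\\-1&\text{if }v=t,\\0&\text{otherwise.}\end{cases}
\]
Its vertices are the indicator vectors $\chi_R\in\{0,1\}^E$ of the routes $R$; see \cite[Section~3.1]{MMS}.

\subsection{Order polytopes}
For a finite poset $(P,\prec)$, we have
\[\Oc(P)=\{y\in[0,1]^P: y_p\le y_q\text{ for all }p\prec q\}.\]
This polytope has dimension $|P|$.
As it lies in the unit cube, each of its $0/1$-points is a vertex.

\subsection{Equivalence of polytopes}
Two polytopes are \emph{affinely equivalent} if an affine bijection between their affine hulls carries one onto the other.
They are \emph{unimodularly equivalent} if this bijection can be chosen to match the integer points of the two affine hulls, and \emph{combinatorially equivalent} if their face lattices are isomorphic.
We use the following basic facts \cite[Chapter~2]{Ziegler}.
\begin{itemize}
\item Combinatorially equivalent polytopes have the same dimension.
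\item A face contains every point of the polytope that lies in its affine hull.
\item Every proper face is contained in a facet, and every facet is obtained by turning one of the defining inequalities into an equation.
\end{itemize}

\subsection{Idle edges}
The next two lemmas are known; see \cite{DKK} and \cite[Lemma~2.4]{HO}.

\begin{lem}\label{lem:contract}
If $e$ is idle, then $G/e$ is a DAG whose only source and sink are the images of $s$ and $t$, and $\Fc(G/e)$ is unimodularly equivalent to $\Fc(G)$.
\end{lem}

\begin{proof}
After reversing all edges if necessary, $e=uv$ is the only edge leaving $u$.
A directed cycle of $G/e$ would lift to $G$ by inserting $e$ whenever it arrives at $u$, so $G/e$ is acyclic.
Every vertex still lies on a directed walk from the image of $s$ to the image of $t$, which gives the first claim.

The flow equation at the merged vertex is the sum of those at $u$ and $v$.
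The one at $u$ says that $x_e=\sum_{f\in\In(u)}x_f$ if $u\ne s$, and that $x_e=1$ if $u=s$.
So forgetting $x_e$ is a bijection $\Fc(G)\to\Fc(G/e)$ whose inverse is an affine map with integer coefficients.
\end{proof}

\begin{lem}\label{lem:facet}
If $e$ is not idle, then $F_e:=\{x\in\Fc(G):x_e=0\}$ is a facet of $\Fc(G)$.
\end{lem}

\begin{proof}
Since $e$ lies on a route, $F_e$ is a proper face, so it is contained in some facet $F_f$.
Suppose that $f\ne e$.
Extend $f$ to a route one edge at a time, forwards to $t$ and backwards to $s$.
As $e$ is not idle, it is never the only choice, so we can avoid it.
The resulting route gives a point of $F_e\setminus F_f$, a contradiction.
\end{proof}

\section{Proof of {\rm (iv)} $\Rightarrow$ {\rm (i)}}\label{sec:proof}

In this section, we pass from a poset to a sequence of routes, and from the routes to a drawing.
An \emph{interval} is a nonempty set of consecutive integers.

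\begin{lem}\label{lem:edges}
Suppose that $G$ has no idle edges and that $\Fc(G)$ is combinatorially equivalent to $\Oc(P)$.
Then there are routes $R_0,\dots,R_d$ such that
\begin{enumerate}[label={\rm (\Alph*)}]
\item\label{A} the affine hull of $\chi_{R_0},\dots,\chi_{R_d}$ contains $\Fc(G)$;
\item\label{B} for every edge $e$, the set $\{i: e\text{ lies on }R_i\}$ is an interval.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a linear extension of $P$, that is, name its elements $1,\dots,d$ so that $a\prec b$ implies $a<b$.
With the conventions $y_0=0$ and $y_{d+1}=1$, every defining inequality of $\Oc(P)$ reads $y_a\le y_b$ for some $0\le a<b\le d+1$.
The points
\[z_i=(\underbrace{0,\dots,0}_{i},\underbrace{1,\dots,1}_{d-i})\qquad(0\le i\le d)\]
are vertices of $\Oc(P)$.
Let $\chi_{R_i}$ be the vertex of $\Fc(G)$ corresponding to $z_i$.

For $i<d$, the face $y_{i+1}=0$ of $\Oc(P)$ contains $z_{i+1},\dots,z_d$ but not $z_i$.
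The corresponding face of $\Fc(G)$ shows that $\chi_{R_i}$ is not in the affine hull of $\chi_{R_{i+1}},\dots,\chi_{R_d}$.
So the $d+1$ points $\chi_{R_i}$ are affinely independent.
Since $\dim\Fc(G)=d$, this proves \ref{A}.

By Lemma~\ref{lem:facet}, $F_e$ is a facet, so it corresponds to a facet $y_a=y_b$ of $\Oc(P)$ with $a<b$.
The edge $e$ lies on $R_i$ exactly when $z_i$ is off this facet, that is, when $a\le i<b$.
This proves \ref{B}.
\end{proof}

\begin{lem}\label{lem:vertices}
If routes $R_0,\dots,R_d$ satisfy \ref{A} and \ref{B}, then for every vertex $v$, the set $\{i: v\text{ lies on }R_i\}$ is an interval.
\end{lem}

\begin{proof}
The set is nonempty by \ref{B}.
Suppose that $v$ lies on $R_i$ and $R_k$ but not on $R_j$, where $i<j<k$.
Then $v\ne s,t$.
Let $S$ be the set of edges at $v$ that lie on at least one of $R_0,\dots,R_{j-1}$.
No edge of $S$ lies on $R_j$, so by \ref{B} none lies on any of $R_j,\dots,R_d$.
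Thus each $R_m$ either enters and leaves $v$ through $S$, or avoids $S$ altogether.
In both cases $\chi_{R_m}$ satisfies
\[\sum_{e\in S\cap\In(v)}x_e=\sum_{e\in S\cap\Out(v)}x_e.\]
By \ref{A}, this equation holds on all of $\Fc(G)$.
But for the route that follows $R_i$ from $s$ to $v$ and then $R_k$ from $v$ to $t$, the left side is $1$ and the right side is $0$.
This is a contradiction.
\end{proof}

It remains to draw the graph.

\begin{proof}[Proof of {\rm (iv)} $\Rightarrow$ {\rm (i)} in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:contract}, we may assume that $G=\widetilde G$.
Take $R_0,\dots,R_d$ from Lemma~\ref{lem:edges}, and let $R_{-1}$ be the path formed by the new edge $st$.
Identify the vertices of $G$ with distinct integers that increase along every edge.
Define a graph $\Gamma$ in $\RR^2$ as follows (see Figure~\ref{fig:N}).
\begin{itemize}
\item For $-1\le i\le d$, draw a copy of $R_i$ on the vertical line $\{i\}\times\RR$, placing each vertex $v$ of $R_i$ at $(i,v)$.
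\item Whenever $v$ lies on both $R_i$ and $R_{i+1}$, join $(i,v)$ to $(i+1,v)$ by a horizontal segment.
\end{itemize}
Each $R_i$ runs upwards on its own line, and the horizontal segments only join neighboring lines.
So $\Gamma$ has no crossings.

For every vertex $v$, the copies of $v$ form a single horizontal path.
This is clear for $s$ and $t$, and it is Lemma~\ref{lem:vertices} for the other vertices.
Contracting these paths gives a planar graph on $V$.
By \ref{B}, it contains at least one copy of every edge of $G$, in addition to the new edge $st$.
Hence $G\cup\{st\}$ is planar.
\end{proof}

\appendix
\section{Proof of {\rm (i)} $\Rightarrow$ {\rm (ii)}}\label{sec:app}

In this appendix, we verify the remaining implication.
The map $\delta$ below is the usual duality between flows and potentials in a plane graph, and it is the map used in \cite[Section~3]{MMS}.

\begin{proof}[Proof of {\rm (i)} $\Rightarrow$ {\rm (ii)} in Theorem~\ref{thm:main}]
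By Lemma~\ref{lem:contract}, we may assume that $G=\widetilde G$.
Draw $G\cup\{st\}$ in the plane, and direct the new edge $e_0$ from $t$ to $s$.
Let $\ell(e)$ and $r(e)$ be the regions to the left and to the right of an edge $e$.
The regions $\hat0:=\ell(e_0)$ and $\hat1:=r(e_0)$ are distinct, because $e_0$ lies on a cycle.
Let $P$ be the set of all other regions.
With the conventions $y_{\hat0}=0$ and $y_{\hat1}=1$, define an affine map
\[\delta:\RR^P\longrightarrow\RR^E,\qquad \delta(y)_e=y_{r(e)}-y_{\ell(e)}.\]
Every region can be reached from $\hat0$ by crossing edges.
Hence $\delta$ is injective, and $\delta(y)$ is integral if and only if $y$ is.
The changes of $y$ around any vertex add up to zero, and $y_{r(e_0)}-y_{\ell(e_0)}=1$, so $\delta(y)$ satisfies the flow equations.
Thus $\delta$ maps the convex set
\[Q:=\{y\in\RR^P: y_{\ell(e)}\le y_{r(e)}\text{ for all }e\in E\}\]
into $\Fc(G)$.

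A route $R$ and the edge $e_0$ form a directed simple closed curve.
If $y$ is $0$ on the regions to its left and $1$ on the regions to its right, then $\delta(y)=\chi_R$.
It follows that $\delta(Q)=\Fc(G)$.
By injectivity, $Q$ is the convex hull of these $0/1$-points, so $Q\subset[0,1]^P$.

The average of all the $\chi_R$ is positive on every edge.
Its preimage $y^\circ\in Q$ therefore satisfies
\[0\le y^\circ_{\ell(e)}<y^\circ_{r(e)}\le1\qquad\text{for all }e\in E.\]
So the relations $\ell(e)\prec r(e)$ between elements of $P$ have no cycles and generate a partial order on $P$.
Moreover, $\ell(e)\ne\hat1$ and $r(e)\ne\hat0$ for all $e\in E$, so the inequalities of $Q$ that involve $\hat0$ or $\hat1$ hold on the whole cube $[0,1]^P$.
Hence $Q=\Oc(P)$, and $\delta$ is a unimodular equivalence from $\Oc(P)$ to $\Fc(G)$.
\end{proof}

\end{document}
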